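\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{theorem}

\begin{document}

\title[A cubic bound for actions of $\mu_p$ and $\alpha_p$.]{A cubic bound for actions of $\mu_p$ and $\alpha_p$ on canonically polarized surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tziolas proved that $\mu_p$ cannot act nontrivially on a canonically polarized surface $X$ once the characteristic $p$ exceeds a doubly exponential function of $K_X^2$. This paper gives a short proof of his theorem, based on the Jordan normal form and B\'ezout's theorem. The proof needs only $p>(25K_X^2)^3$ and it excludes all global vector fields at once. Hence $\mathrm{Aut}(X)$ is reduced in this range.
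\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. By a canonically polarized surface we mean a normal projective surface $X$ over $k$ with at worst rational double points and with ample canonical divisor $K_X$.

The aim of this paper is to show, by an elementary argument, that such a surface has no infinitesimal symmetries when $p$ is large compared to $K_X^2$.

The question comes from moduli theory. The group scheme $\mathrm{Aut}(X)$ is finite, and it is nonreduced exactly when $X$ carries a nonzero global vector field, as it does if $\mu_p$ or $\alpha_p$ acts nontrivially. At such a surface the moduli stack fails to be Deligne--Mumford. Examples exist in every odd characteristic~\cite{ST26}, so a bound on $p$ which rules them out must depend on $X$.

Tziolas deduced from the boundedness of canonically polarized surfaces that $\mathrm{Aut}(X)$ is reduced when $p$ is large in terms of the Hilbert polynomial of $X$, and he asked for an explicit bound~\cite[Theorem 3.1, Problems 3.2]{Tz15}. In~\cite{Tz20a} he found explicit conditions under which a surface with a vector field is unirational and simply connected. In~\cite[Theorems 1.1, 5.1]{Tz20b} he settled the case of $\mu_p$. There he showed that no nontrivial $\mu_p$-action exists if $\ln p>9!\,e^{7K_X^2}$, or if $p$ satisfies a more elaborate inequality which is also doubly exponential in $K_X^2$. The proof studies configurations of curves stabilized by the action, using the classification of the quotient surface, a series of blow ups and contractions, and effective base point freeness on the resulting singular surfaces.

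The main result of this paper is a stronger statement with a much shorter proof.

\begin{theorem}\label{main}
Let $X$ be a canonically polarized surface over $k$ and assume that
\[
p>(25K_X^2)^3.
\]
Then every global vector field on $X$ is zero. Consequently $\mathrm{Aut}(X)$ is reduced, its identity component is trivial, and every action of $\mu_p$ or $\alpha_p$ on $X$ is trivial.
\end{theorem}

Both forms of the theorem of~\cite{Tz20b} follow (Corollary~\ref{cor}). Theorem~\ref{main} also provides, for surfaces with canonical singularities, the explicit bound asked for in~\cite{Tz15}. We do not claim that the exponent $3$ is optimal.

The idea is easiest to see for $\mu_p$. Embed $X$ by $|5K_X|$ as a surface of degree $d=25K_X^2$, in coordinates in which the action is diagonal, and let $P\in X$ be a general point. Diagonal matrices commute with $\mu_p$. So every translate of $X$ by a diagonal matrix which passes through $P$ contains the whole orbit of $P$, a scheme of length $p$. Since $X$ has finitely many automorphisms, $P$ is isolated in the intersection of these translates, and B\'ezout's theorem gives $p\leq d^3$. For an arbitrary vector field, the diagonal matrices are replaced by a commutative algebra which is read off from a Jordan normal form.

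The ingredients have the following sources. Writing a stabilizer as an intersection of translates and bounding its degree by B\'ezout's theorem is standard for subvarieties of commutative algebraic groups; see~\cite{Hi88},~\cite[Section 2]{GM17}. Pluricanonical maps were used to bound automorphism groups in characteristic zero in~\cite{An50},~\cite{CS95},~\cite{Sz96}. The description of projective space as a compactification of the units of a commutative algebra, modulo scalars, appears in~\cite{KL84},~\cite{HT99}. The principle that a stable subscheme of length less than $p$ is supported at fixed points is used in~\cite[Proposition 3.2]{Tz20b}. The contribution here is to combine these so that they apply to any vector field. Apart from textbook material, the proof quotes only the two classical facts in Theorem~\ref{classical}.

The paper is arranged as follows.

Section~\ref{sec-notation} fixes notation, and Section~\ref{sec-prelim} collects the standard facts that are needed, with proofs of the elementary ones.

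In Section~\ref{sec-degree} the inequality $p\leq d^3$ is proved for a surface of degree $d$ which has finitely many automorphisms and is stabilized by a vector field of projective space. This is the heart of the argument.

In Section~\ref{sec-main}, Theorem~\ref{main} is deduced and compared with~\cite{Tz20b}.

\section{Notation-Terminology}\label{sec-notation}
All schemes and derivations are over $k$, and points are closed points. A global vector field on $X$ is a derivation of $\mathcal{O}_X$. For $X$ projective, $\mathrm{Aut}(X)$ is a group scheme locally of finite type, and the global vector fields form its tangent space at the identity~\cite{MO67}.

For a finite dimensional vector space $V$, we write $\mathbb{P}(V)$ for the space of lines in $V$, $[v]$ for the point given by $v\neq 0$, and $S=\mathrm{Sym}(V^{\ast})$ for the ring of polynomial functions on $V$. A form is a homogeneous element of $S$. A closed subvariety $X\subset\mathbb{P}(V)$ has homogeneous ideal $I_X\subset S$ and affine cone $\hat{X}\subset V$, with $0\in\hat{X}$. It is called nondegenerate if it lies in no hyperplane.

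For $A\in\mathrm{End}(V)$, we denote by $D_A$ the derivation of $S$ such that $D_A\ell=\ell\circ A$ for all linear forms $\ell$. It preserves degrees. We say that $A$ is tangent to $X$ if $D_A(I_X)\subset I_X$.

\section{Preliminary Results.}\label{sec-prelim}

\subsection{The pluricanonical embedding.}

\begin{theorem}\label{classical}
Let $X$ be a canonically polarized surface over $k$. Then
\begin{enumerate}
\item $5K_X$ is very ample~\cite[Chapter III, Theorem 1.20]{Ek88}.
\item $X$ has only finitely many automorphisms~\cite{ML78}.
\end{enumerate}
\end{theorem}

Part (2) is proved in~\cite{ML78} for smooth varieties of general type. It applies to $X$ because automorphisms lift to the minimal resolution.

The next lemma says that vector fields become linear in the embedding of part (1).

\begin{lemma}\label{linear}
Let $X\subset\mathbb{P}(V)$ be a canonically polarized surface embedded by $|5K_X|$, so that $V^{\ast}=H^0(X,\omega_X^{\otimes 5})$. If $X$ has a nonzero global vector field $D$, then some nonscalar $A\in\mathrm{End}(V)$ is tangent to $X$.
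\end{lemma}

\begin{proof}
Let $U$ be the smooth locus of $X$. The Lie derivative $\mathcal{L}$ along $D$ is a degree preserving derivation of the sheaf of algebras $\bigoplus_{m\geq 0}\omega_U^{\otimes 5m}$, equal to $D$ in degree zero. Since $X$ is normal, sections over $U$ extend to $X$, and so $\mathcal{L}$ acts on $\bigoplus_m H^0(X,\omega_X^{\otimes 5m})$. Let $A$ be the transpose of its action on $V^{\ast}$. The restriction map $\rho\colon S\to\bigoplus_m H^0(X,\omega_X^{\otimes 5m})$ satisfies $\rho D_A=\mathcal{L}\rho$ on linear forms, hence on $S$. Therefore $D_A$ preserves $\ker\rho=I_X$.

Suppose that $A$ is a scalar $\lambda$. For nonzero $s,s'\in V^{\ast}$ and $f=s'/s$ we get $\lambda s'=\mathcal{L}(fs)=D(f)s+\lambda s'$, so $D(f)=0$. These functions generate $k(X)$, which contradicts $D\neq 0$.
\end{proof}

\subsection{Equations and intersections.}
The first lemma is the usual construction of equations by cones, as in~\cite{Mu70}.

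\begin{lemma}\label{cones}
An integral surface $X\subset\mathbb{P}^N$ of degree $d$ is the common zero set of the forms of degree $d$ in $I_X$.
\end{lemma}

\begin{proof}
Let $Q\notin X$. The cone over $X$ with vertex $Q$ has dimension $3$, so it misses some linear subspace $\Lambda$ of dimension $N-4$ (empty if $N=3$). Let $\pi$ be the projection from $\Lambda$ to $\mathbb{P}^3$. Then $\pi(X)$ is a surface of degree at most $d$. It does not contain $\pi(Q)$, since no line joining $Q$ to a point of $X$ meets $\Lambda$. Its equation pulls back to a form in $I_X$ of degree at most $d$ which is nonzero at $Q$. Multiplying by a power of a linear form which is nonzero at $Q$, we make the degree equal to $d$.
\end{proof}

\begin{lemma}\label{bezout}
Let $X\subset\mathbb{P}^N$ be an integral surface of degree $d$, and let $Z\subset X$ be the subscheme cut out by a vector space $W$ of forms of degree $d$. If a smooth point $P$ of $X$ is an isolated point of $Z$, then $\dim_k\mathcal{O}_{Z,P}\leq d^3$.
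\end{lemma}

\begin{proof}
Take $F\in W$ not vanishing identically on $X$. Let $C_i$ be the components through $P$ of its divisor on $X$, with multiplicities $m_i$. By B\'ezout's theorem, $\sum m_i\deg C_i\leq d^2$. No $C_i$ lies in $Z$ and $k$ is infinite, so some $G\in W$ vanishes identically on no $C_i$. Let $f,g$ be local equations of $F,G$ at $P$. Additivity of local intersection numbers and B\'ezout's theorem on each $C_i$ give
\[
\dim_k\mathcal{O}_{X,P}/(f,g)=\sum_i m_i\dim_k\mathcal{O}_{C_i,P}/(g)\leq d\sum_i m_i\deg C_i\leq d^3,
\]
and $\mathcal{O}_{Z,P}$ is a quotient of $\mathcal{O}_{X,P}/(f,g)$.
\end{proof}

\section{The degree of a surface stabilized by a vector field.}\label{sec-degree}
The result of this section requires no assumption on the singularities or the canonical class of the surface.

\begin{proposition}\label{key}
Let $X\subset\mathbb{P}(V)$ be a nondegenerate integral surface of degree $d$ with finitely many automorphisms. If a nonscalar $A\in\mathrm{End}(V)$ is tangent to $X$, then $p\leq d^3$.
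\end{proposition}

\begin{proof}
We will construct a subscheme $Z\subset X$ and a point $P\in Z$ such that
\[
p\leq\dim_k\mathcal{O}_{Z,P}\leq d^3.
\]

\textbf{Step 1.} \emph{A multiplication on $V$.} Regard $V$ as a $k[T]$-module with $T$ acting by $A$. By the Jordan normal form, we may identify this module with
\[
R=\prod_{i=1}^r k[T]/(T-\lambda_i)^{n_i}.
\]
Then $V$ is a commutative $k$-algebra and $A$ is multiplication by the image $t$ of $T$. The nonunits of $R$ form a union of $r$ hyperplanes. Since $X$ is integral and nondegenerate, it has a smooth point $P=[u]$ with $u$ a unit. Multiplication by $u^{-1}$ is a $k[T]$-module automorphism of $R$. Composing the identification $V\cong R$ with it, we may assume that $P=[1]$.

\textbf{Step 2.} \emph{The upper bound.} For $F\in S$ and $a\in V$, define $F_a\in S$ by $F_a(v)=F(av)$. Let
\[
W=\mathrm{span}\,\{F_a \;:\; F\in I_X \text{ a form of degree } d,\ a\in\hat{X}\},
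\]
and let $Z\subset X$ be the subscheme cut out by $W$. By Lemma~\ref{cones}, a point $[v]\in X$ lies in $Z$ if and only if $v\hat{X}\subset\hat{X}$. In particular $P\in Z$.

Let $[v]\in Z$ with $v$ a unit. Multiplication by $v$ is a projective transformation which maps $X$ into, hence onto, itself. So $[v]$ is the image of $P$ under an automorphism of $X$, and there are only finitely many such points. The classes of units form an open neighborhood of $P$. Therefore $P$ is isolated in $Z$, and $\dim_k\mathcal{O}_{Z,P}\leq d^3$ by Lemma~\ref{bezout}.

\textbf{Step 3.} \emph{The lower bound.} For all $F\in S$ and $a\in V$,
\[
D_A(F_a)=(D_AF)_a.
\]
Indeed, if $F$ is linear then both sides are $v\mapsto F(atv)$, because $R$ is commutative, and the general case follows by the Leibniz rule. Since $A$ is tangent to $X$, it follows that $D_A(W)\subset W$. Thus $D_A$ preserves the homogeneous ideal $I_X+(W)$ which defines $Z$, and by the quotient rule it induces a derivation $\delta$ of $\mathcal{O}_{Z,P}$.

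Since $A$ is not a scalar, $1$ and $t$ are linearly independent. Choose linear forms $x,y$ with $x(1)=1$, $y(1)=0$ and $y(t)=1$, and put $z=y/x\in\mathcal{O}_{Z,P}$. Then $z(P)=0$, while
\[
(\delta z)(P)=\frac{x(1)y(t)-y(1)x(t)}{x(1)^2}=1.
\]
So in the Artinian local ring $\mathcal{O}_{Z,P}$, the element $z$ is nilpotent and $\delta z$ is a unit. Let $m\geq 1$ be minimal with $z^m=0$. Then $0=\delta(z^m)=mz^{m-1}\delta z$, and hence $p$ divides $m$. The elements $1,z,\ldots,z^{m-1}$ are linearly independent, so $\dim_k\mathcal{O}_{Z,P}\geq m\geq p$.
\end{proof}

\section{$\mu_p$ and $\alpha_p$ actions on canonically polarized surfaces.}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{classical}, $X$ has finitely many automorphisms and $|5K_X|$ embeds it as a nondegenerate surface of degree $25K_X^2$. If $X$ had a nonzero global vector field, then Lemma~\ref{linear} and Proposition~\ref{key} would give $p\leq(25K_X^2)^3$, contrary to the assumption.

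Hence the tangent space of $\mathrm{Aut}(X)$ at the identity is zero. So $\mathrm{Aut}(X)$ is reduced and its identity component is $\mathrm{Spec}\,k$. An action of $\mu_p$ or $\alpha_p$ is a homomorphism from a connected group scheme to $\mathrm{Aut}(X)$. It factors through the identity component and is therefore trivial.
\end{proof}

It remains to check that this covers the whole range of characteristics treated in~\cite{Tz20b}.

\begin{corollary}\label{cor}
Let $X$ be a canonically polarized surface over $k$. Assume either that $\ln p>9!\,e^{7K_X^2}$, or that $p$ satisfies the inequality of~\cite[Theorem 5.1]{Tz20b}. Then every $\mu_p$-action on $X$ is trivial, and so is the identity component of $\mathrm{Aut}(X)$.
\end{corollary}

\begin{proof}
Put $q=K_X^2\geq 1$. The first assumption gives $\ln p>54q\geq 17q+37$. The second has the form
\[
p>14c(1+ma)(b+ma)+\left(\tfrac{14}{32}\,ac(b+ma)\right)^2+3,
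\]
where the constants satisfy $b,c,m\geq 1$, $a=13+45mN$ and $N\geq 2^{17q+37}-1$. It gives $p>a>N+1$. So in both cases
\[
p>2^{17q+37}>(2^5\cdot 2^q)^3>(25q)^3,
\]
and Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{Tz20b}

\bibitem[An50]{An50} A. Andreotti, \emph{Sopra le superficie algebriche che posseggono trasformazioni birazionali in s\'e}, Rend. Mat. e Appl. (5) \textbf{9} (1950), 255--279.

\bibitem[CS95]{CS95} F. Catanese and M. Schneider, \emph{Polynomial bounds for abelian groups of automorphisms}, Compositio Math. \textbf{97} (1995), 1--15.

\bibitem[Ek88]{Ek88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES \textbf{67} (1988), 97--144.

\bibitem[GM17]{GM17} A. Galateau and C. Mart\'inez, \emph{A bound for the torsion on subvarieties of abelian varieties}, arXiv:1710.04577.

\bibitem[HT99]{HT99} B. Hassett and Yu. Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb{G}_a^n$}, Internat. Math. Res. Notices (1999), no. 22, 1211--1230.

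\bibitem[Hi88]{Hi88} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem[KL84]{KL84} F. Knop and H. Lange, \emph{Commutative algebraic groups and intersections of quadrics}, Math. Ann. \textbf{267} (1984), 555--571.

\bibitem[ML78]{ML78} M. Martin-Deschamps and R. Lewin-M\'en\'egaux, \emph{Applications rationnelles s\'eparables dominantes sur une vari\'et\'e de type g\'en\'eral}, Bull. Soc. Math. France \textbf{106} (1978), 279--287.

\bibitem[MO67]{MO67} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem[Mu70]{Mu70} D. Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, Rome, 1970, 29--100.

\bibitem[ST26]{ST26} S. Schr\"oer and N. Tziolas, \emph{Surfaces of general type and $\mathfrak{sl}_2$-triples}, arXiv:2601.03691.

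\bibitem[Sz96]{Sz96} E. Szab\'o, \emph{Bounding automorphism groups}, Math. Ann. \textbf{304} (1996), 801--811.

\bibitem[Tz15]{Tz15} N. Tziolas, \emph{Automorphisms of smooth canonically polarized surfaces in positive characteristic}, arXiv:1506.08843.

\bibitem[Tz20a]{Tz20a} N. Tziolas, \emph{Vector fields on canonically polarized surfaces}, arXiv:2004.03248.

\bibitem[Tz20b]{Tz20b} N. Tziolas, \emph{Actions of $\mu_p$ on canonically polarized surfaces in characteristic $p>0$}, arXiv:2006.03341.

\end{thebibliography}

\end{document}
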